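\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\bd}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ov}{\overline}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}
\title[Half-spaces and cut points]{Half-spaces and cut points in boundaries of CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papasoglu and Swenson proved that if a one-ended group acts geometrically on a CAT(0) space $X$, then $\bd X$ has no cut points. We give an elementary proof, which uses neither $\R$-trees and the Rips machine nor the theory of rank 1 isometries. Cut points give nested subsets of a Cayley graph, and from these we build a mod 2 cocycle that does not vanish on some closed path. The same argument proves the Bowditch--Swarup theorem for hyperbolic groups.
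\end{abstract}
\maketitle

\section{Introduction}

Our aim is to prove the cut point theorem for CAT(0) groups using only textbook CAT(0) geometry and a parity count. We begin with the history of the question, which starts with hyperbolic groups.

Bestvina and Mess \cite{BM} reduced the local connectivity of the boundary of a one-ended hyperbolic group to the absence of cut points. That there are none is a theorem of Bowditch \cite{Bo} and Swarup \cite{Swa}. The method is to assemble the cut points into an $\R$-tree on which the group acts by homeomorphisms, to pass to an isometric action (Levitt \cite{Le}), and to split the group by means of the Rips machine \cite{BF}.

Swenson \cite{Swe} carried this method over to CAT(0) groups with no infinite torsion subgroup, and Papasoglu and Swenson \cite{PS} proved the general case. To control the action on the tree they developed $\pi$-convergence and used the rank 1 criterion of Ballmann and Buyalo \cite{BB}. Hou, Izeki, Ji, Karlsson and Wu \cite{HIJKW} have recently shown that torsion subgroups of CAT(0) groups are finite. This gives a second route to the general case, but one that still rests on the $\R$-tree argument of \cite{Swe}.

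Let us fix the terminology. As in \cite{PS}, CAT(0) spaces are proper, and an action is {\em geometric} if it is proper, cocompact and isometric. The boundary $\bd X$ carries the cone topology. A {\em cut point} of a connected space is a point with disconnected complement.

\begin{Thm}[Papasoglu--Swenson]\label{T:main}
If a one-ended group $G$ acts geometrically on a CAT(0) space $X$, then no point of $\bd X$ is a cut point.
\end{Thm}

This is Theorem 1 of \cite{PS}. We do not treat the theorems of that paper on cut pairs and JSJ decompositions.

Our strategy is to work in a Cayley graph $\G$ whose cycles are generated by triangles. Each way of cutting $\bd X$ at a point cuts $\G$ into two half-spaces. Taking limits, we obtain a nested family of subsets of $\G$ with finite stabilizers and no isolated member. For two nearby members $H\subset H'$, consider the finitely many edges that jump over $H'-H$. Their failure to form a cocycle is accounted for exactly by $N$ ``gaps'' in the family between $H$ and $H'$, so adding the edges that jump over each gap gives a cocycle. The part of $\bd X$ between two cut points is connected, and this lets us draw a closed path on which the cocycle takes the odd value $2N+1$. This count, in section \ref{S:end}, takes the place of Levitt's theorem and the Rips machine.

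The only results we quote are in the book of Bridson and Haefliger \cite{BH}. Several of our lemmas are known, however, and we reprove them to keep the argument complete. Lemma \ref{L:attract} is the extreme case of $\pi$-convergence \cite{PS}. Lemma \ref{L:flat} follows from results of Kleiner \cite{Kl} and Balser--Lytchak \cite{BL}; Guralnik and Swenson \cite{GS} used such flats to study the action on $\bd X$. Lemma \ref{L:par} is due to Swenson \cite{Swe}, with a centralizer argument as in Ruane \cite{Ru}. Sets containing an antipode of every point are used to locate limit points in \cite{PS2}. Lemma \ref{L:many} adapts the last step of \cite[section 6]{PS}, and Lemma \ref{L:stab} corresponds to the non-nesting and arc stabilizer lemmas there. Finally, the edges leaving a half-space are a combinatorial version of Dunwoody's tracks \cite{Du}, and our use of triangles is modelled on the finiteness of the set of orbits of branch points in a geometric $\R$-tree (see \cite{GL}).

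\subsection{Plan of the paper}
Section \ref{S:geom} contains the CAT(0) geometry. In section \ref{S:half} we turn cut points into half-spaces of $G$. In section \ref{S:limit} we construct the limit family, and in section \ref{S:end} we derive the contradiction.

\section{CAT(0) groups and their boundaries}\label{S:geom}

{\bf From here on $G$ is a one-ended group acting geometrically on a CAT(0) space $X$, and $Z=\bd X$.}

Fix $o\in X$ and $D>0$ such that every point of $X$ is within $D$ of $Go$. For $p\in Z$ we write $g_i\to p$ if $g_io\to p$ in the compact space $X\cup Z$. Then $g_ih\to p$ for every $h\in G$. We call $p$ a {\em limit point} of any subset of $G$ containing the $g_i$. Every infinite subset of $G$ has a limit point, and every point of $Z$ is a limit point of $G$. The centralizer of a subgroup $K$ fixes the limit points of $K$, since $zk_io=k_izo$.

The finite subgroups of $G$ have bounded order \cite[II.2.8]{BH}. Hence every infinite subgroup contains a finitely generated infinite subgroup.

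\subsection{The Cayley graph}
Let $R>2D+1$ be a constant, to be fixed in section \ref{S:half}. Let $\G$ be the graph with vertex set $G$ in which $g\ne h$ are adjacent if $d(go,ho)<R$. It is a locally finite Cayley graph of $G$, so it has one end. A {\em triangle} is a triple of pairwise adjacent vertices. As $X$ is simply connected, $G$ has a presentation on these generators with relations of the form $s_1s_2=s_3$ \cite[I.8.10]{BH}. Thus {\em every closed path in $\G$ is a sum of triangles mod $2$}. We call a subset of $G$ {\em connected} if it spans a connected subgraph.

The space $Z$ is connected. Indeed, a partition of $Z$ into two nonempty closed sets would split $G$ into two infinite sets joined by finitely many edges.

\begin{Lem}\label{L:local}
If $g_i\to p$ and $h_i\to p$, then there are paths $P_i$ in $\G$ from $g_i$ to $h_i$ such that $k_i\to p$ for every choice of vertices $k_i\in P_i$.
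\end{Lem}
\begin{proof}
The segments $[o,g_io]$ and $[o,h_io]$ converge to the ray $[o,p)$. So there are $t_i\to\infty$ such that, for large $i$, their points at distance $t_i$ from $o$ are at most $1$ apart. Go from $g_io$ along the first segment to the first of these points, cross to the second, and continue along the second segment to $h_io$. These paths converge uniformly to $p$. Let $P_i$ follow them at distance at most $D$.
\end{proof}

\subsection{Antipodes}
For $n,q\in Z$ let $\angle(n,q)=\sup_x\angle_x(n,q)$. We say that $n,q$ are {\em antipodes} if $\angle(n,q)=\pi$. Let $b_q$ be a Busemann function at $q$. It is convex and $1$-Lipschitz, and it decreases at unit speed along rays to $q$. Its slope $\sigma_q(n)=\lim_{t\to\infty} b_q(r(t))/t$ along a ray $r$ to $n$ does not depend on $r$, and
\begin{equation}\label{E:slope}
-\cos\angle(n,q)\le\sigma_q(n)\le 2\sin\tfrac12\angle(n,q)-1 .
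\end{equation}
To see this, take rays $r,r'$ from a point $x$ to $n,q$, and normalize $b_q(x)=0$. The law of cosines gives $d(r(t),r'(s))\ge s-t\cos\angle_x(n,q)$, whence the first inequality. The second holds because $b_q(r(t))\le d(r(t),r'(t))-t$ and $d(r(t),r'(t))/t\to2\sin\frac12\angle(n,q)$ \cite[II.9.8]{BH}. In particular $\sigma_q(n)=1$ exactly when $n,q$ are antipodes.

\begin{Lem}\label{L:attract}
If $g_i\to p$, $g_i^{-1}\to n$ and $q$ is an antipode of $n$, then $g_iq\to p$.
\end{Lem}
\begin{proof}
Put $b=b_q$ and $y_i=g_i^{-1}o$, and fix $t>0$. Let $v_i\in[y_i,q)$ and $w_i\in[y_i,o]$ be at distance $t$ from $y_i$. Then $b(v_i)=b(y_i)-t$. On a long initial segment of $[o,n)$ the average slope of $b$ is close to $1$, so the same is true on $[o,y_i]$ for large $i$. By convexity the slope can only increase towards $y_i$. Hence $b(w_i)=b(y_i)-t+\epsilon_i$ with $\epsilon_i\to0$.

The midpoint $m_i$ of $[v_i,w_i]$ satisfies $b(m_i)\le b(y_i)-t+\epsilon_i/2$, so $d(y_i,m_i)\ge t-\epsilon_i/2$. The CAT(0) inequality gives $d(y_i,m_i)^2\le t^2-d(v_i,w_i)^2/4$, so $d(v_i,w_i)\to0$. Now $g_iv_i$ and $g_iw_i$ are the points at distance $t$ from $o$ on $[o,g_iq)$ and $[o,g_io]$. As $t$ is arbitrary, $g_iq\to p$.
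\end{proof}

Since $X$ is proper and cocompact, its flats have bounded dimension.

\begin{Lem}\label{L:flat}
Suppose that $X$ contains a flat plane, and let $F$ be a flat of maximal dimension. Then every $n\in Z$ has an antipode in $\bd F$.
\end{Lem}
\begin{proof}
Suppose not. Identify $F$ with $\R^k$ and let $b=b_n|_F$. For a unit vector $v$, write $v_\infty\in\bd F$ for the corresponding point. The slope $\sigma_n(v_\infty)$ is continuous in $v$ and less than $1$. Let $\lambda<1$ be its maximum, attained at $v_0$. By convexity $\lambda\ge0$ and $b$ is $\lambda$-Lipschitz.

Move the points $iv_0$, $i=1,2,\dots$, into a bounded set by elements of $G$, and pass to a limit of the translates of $(F,n)$ based at these points. Busemann functions vary continuously \cite[II.8.13]{BH}. So we obtain a new pair, still called $(F,n)$, for which $b$ is $\lambda$-Lipschitz and $b(tv_0)=\lambda t$ for all $t\in\R$. Letting $t\to\pm\infty$ in $|b(x)-\lambda t|\le\lambda|x-tv_0|$ gives $b(x)=\lambda\langle x,v_0\rangle$. Since $\lambda<1$, there is a unit vector $u\in\R^{k+1}-\R^k$ with $b(x)=-\langle x,u\rangle$ on $\R^k$.

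For $x\in F$ and a unit vector $v\in\R^k$, \eqref{E:slope} now gives
\[\angle_x(n,v_\infty)\le\angle(n,v_\infty)\le\angle(u,v)<\pi .\]
Add this to the same inequality for $-v$. The left sides add up to at least $\pi$ and the Euclidean angles add up to $\pi$, so the first two inequalities are equalities. By the flat sector theorem \cite[II.9.9]{BH}, the rays from $x$ to $n$ and $v_\infty$ then bound a flat sector of angle $\angle(u,v)$.

Let $r_x$ be the ray from $x$ to $n$. For $y\in[x,v_\infty)$, the ray $r_y$ is the ray of this sector parallel to $r_x$. Therefore
\[d(r_x(s),r_y(t))=|(x+su)-(y+tu)|\qquad(x,y\in F,\ s,t\ge0).\]
So $X$ contains a Euclidean half-space of dimension $k+1$. By cocompactness it contains a $(k+1)$-flat, a contradiction.
\end{proof}

\subsection{Subgroups fixing a boundary point}

\begin{Lem}\label{L:par}
An infinite subgroup $K<G$ that fixes $c\in Z$ has a limit point other than $c$. If $K$ is finitely generated, then its centralizer is infinite.
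\end{Lem}
\begin{proof}
We may assume that $K$ is finitely generated. Let $r$ be a ray to $c$, and choose $g_m\in G$ with $d(g_mo,r(m))\le D$ for $m=0,1,\dots$. Each generator $k$ has bounded displacement on $r$, so $g_m^{-1}kg_m$ takes finitely many values. Hence there is an infinite set $I$ of indices on which all these conjugates are constant. Shortening $r$, assume that $0\in I$, and put $x=r(0)$. For $m\in I$, the element $z_m=g_mg_0^{-1}$ centralizes $K$ and $d(z_mx,r(m))\le2D$. So the centralizer is infinite.

Fix $m\in I$ with $m>2D$. For all $k\in K$,
\begin{equation}\label{E:disp}
d(r(m),kr(m))\ge d(z_mx,kz_mx)-4D=d(x,kx)-4D .
\end{equation}
If $c$ is the only limit point of $K$, there are $k_i\in K$ with $k_i\to c$ and $k_i^{-1}\to c$. The point of $[x,k_ix]$ at distance $m$ from $x$ is then arbitrarily close to $r(m)$, and the point at distance $m$ from $k_ix$ is arbitrarily close to $k_ir(m)$. So $d(r(m),k_ir(m))-d(x,k_ix)\to-2m$, contradicting \eqref{E:disp}.
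\end{proof}

\section{From cut points to half-spaces}\label{S:half}

{\bf For the rest of the paper we suppose, for a contradiction, that $Z$ has a cut point.}

\subsection{Sides}
\begin{Def}
Suppose that $Z-\{c\}$ is the disjoint union of nonempty open sets $U$ and $U^*$. We call $U$ a {\em side} at $c$, and $U^*$ the opposite side. As $Z$ is connected, the closure of $U$ is $\ov U=U\cup\{c\}=Z-U^*$. We call it a {\em closed side}.
\end{Def}

\begin{Lem}\label{L:sides}
Let $U,V$ be sides at $c,d$.
\begin{enumerate}
\item The sets $\ov U$ and $\ov U\cap\ov V$ are connected.
\item If $c\ne d$, then one of $\ov U,\ov{U^*}$ is disjoint from one of $\ov V,\ov{V^*}$.
\end{enumerate}
\end{Lem}
\begin{proof}
The retraction $Z\to\ov U$ that sends $U^*$ to $c$ is continuous, and it maps any connected set $Y$ meeting $\ov U$ onto $\ov U\cap Y$. Taking $Y=Z$ shows that closed sides are connected, and taking $Y=\ov V$ completes (1). For (2), name the sides so that $d\in U^*$ and $c\in V^*$. Then $\ov U$ is connected, avoids $d$ and meets $V^*$. So $\ov U\subset V^*$.
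\end{proof}

\begin{Lem}\label{L:dyn}
Suppose that $g_i\to p$, and let $W$ be a side at $d$.
\begin{enumerate}
\item If $O\subset Z$ is an open set containing $p$, then $g_i\ov W$ meets $O$ for all large $i$.
\item If $U$ is a side containing $p$, then $g_id\in\ov U$ for all large $i$.
\end{enumerate}
\end{Lem}
\begin{proof}
Call $Y\subset Z$ {\em large} if every point of $Z$ has an antipode in $Y$. Then $g_iY$ meets $O$ for all large $i$. Otherwise we could pass to a subsequence with $g_iY\cap O=\emptyset$ and $g_i^{-1}\to n$, contradicting Lemma \ref{L:attract}. So for (1) it is enough to show that $\ov W$ is large.

If $X$ contains no flat plane, then any two distinct points of $Z$ are joined by a geodesic line \cite[II.9.33]{BH}, and so are antipodes. Thus $\ov W$, which has more than one point, is large. Otherwise Lemma \ref{L:flat} gives a large sphere $S\subset Z$ of positive dimension. By the first paragraph, applied to a sequence converging to a point of $W$, some translate $gS$ meets $W$. As $gS-\{d\}$ is connected, $gS\subset\ov W$. So $\ov W$ is large.

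By (1), for large $i$ the connected set $\ov U$ meets both $g_i\ov W$ and $g_i\ov{W^*}$. These closed sets cover $Z$ and meet only in $g_id$. This proves (2).
\end{proof}

\begin{Lem}\label{L:three}
Every side contains a closed side, and there are three pairwise disjoint sides.
\end{Lem}
\begin{proof}
Let $U$ be a side at $c$. Suppose first that $G$ fixes $c$. By Lemma \ref{L:par} the centre of $G$ is infinite and has a limit point $p\ne c$, say in the side $V$ at $c$. The centre fixes all limit points of $G$, so it acts trivially on $Z$ and never moves $\ov{V^*}$ to meet $V$. This contradicts Lemma \ref{L:dyn}(1).

So there is a cut point $hc\ne c$. By Lemma \ref{L:dyn}(2), some $g$ moves both $c$ and $hc$ into $\ov U$. Hence $U$ contains a cut point $d$. Take a side $W$ at $d$ with $c\notin W$. Then $\ov W$ is connected, avoids $c$ and meets $U$, so $\ov W\subset U$.

It follows that there are sides $V,V'$, at $d,d'$ say, with disjoint closures. The open set $O=Z-(\ov V\cup\ov{V'})$ is nonempty because $Z$ is connected. Choose $g_i\to p\in O$ with $g_i^{-1}\to n$. By symmetry we may assume that $n\in V^*$. Take a closed side $Q\subset V$. By Lemma \ref{L:dyn}, for large $i$ the set $g_iQ$ meets $O$, and $g_i^{-1}d,\,g_i^{-1}d'\notin V$. Thus the connected set $g_iQ$ avoids $d$ and $d'$, and so lies in $O$. The closed sides $\ov V$, $\ov{V'}$, $g_iQ$ are pairwise disjoint.
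\end{proof}

\subsection{Half-spaces}
Fix pairwise disjoint sides $O_1,O_2,O_3$, and sides $W_j$ with $\ov W_j\subset O_j$. If $U$ is a side at $c$, then two of the $\ov W_j$ lie in $U$ or two of them lie in $U^*$. This is clear if $c$ is in no $\ov W_j$. If $c\in\ov W_1$, say, then the connected set $Z-O_1$ avoids $c$ and contains $\ov W_2$ and $\ov W_3$.

\begin{Def}
The {\em half-space} of a side $U$ is
\[A(U)=\{g\in G:\ g\ov W_j\subset U\text{ for at least two values of }j\}.\]
For $H\subset H'\subset G$, let $E(H,H')$ be the set of edges of $\G$ with one end in $H$ and the other outside $H'$. Put $E(H)=E(H,H)$.
\end{Def}

Clearly $A(gU)=gA(U)$, and $U\subset V$ implies $A(U)\subset A(V)$. By the preceding paragraph, $A(U^*)=G-A(U)$.

\begin{Lem}\label{L:half}
Let $U,V$ be sides at $c,d$.
\begin{enumerate}
\item If $g_i\to p\in U$, then $g_i\in A(U)$ for all large $i$. Hence $A(U)$ is infinite and its limit points lie in $\ov U$.
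\item If $\ov U\subset V$, then $E(A(U),A(V))$ is finite.
\item Suppose that $c\ne d$, that $A(U)\cap A(V)\neq\emptyset$ and that $A(U)\cup A(V)\ne G$. Then $\ov U\subset V$ or $\ov V\subset U$.
\end{enumerate}
\end{Lem}
\begin{proof}
For large $i$ all three sets $g_i\ov W_j$ meet $U$, so $g_i\notin A(U^*)$. This gives the first assertion of (1), and applying it to $U^*$ locates the limit points of $A(U)$. Infinitely many edges in (2) would give a common limit point of $A(U)$ and $A(V^*)$, although $\ov U\cap\ov{V^*}=\emptyset$. In (3), $U$ meets $V$ and $U^*$ meets $V^*$. The two cases left by Lemma \ref{L:sides}(2) are those stated.
\end{proof}

We can now fix $R$. For each $j$, choose $p_j\in W_j$ and a sequence in $G$ that follows the ray $[o,p_j)$ in steps of length at most $2D+1$. A tail of this sequence lies in $A(W_j)$. Take $R$ so large that $1$ is adjacent to the beginning of each of the three tails. We obtain paths $\rho_j$ in $\G$ that start at $1$, converge to $p_j$, and lie in $A(W_j)$ apart from their first vertex. For any side $U$ it follows that
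\begin{equation}\label{E:ray}
\text{if $g\in A(U)$ and $g\ov W_j\subset U$, then $g\rho_j\subset A(U)$ and $gp_j\in U$.}
\end{equation}

\begin{Lem}\label{L:conn}
Let $U,V,U',V'$ be sides with $\ov U\subset V$ and $\ov{U'}\subset V'$. Then any two elements of $A(U)\cap A(U')$ are joined by a path in $Y=A(V)\cap A(V')$.
\end{Lem}
\begin{proof}
Let $p\in V\cap V'$. By Lemmas \ref{L:local} and \ref{L:half}(1), all $g$ with $go$ sufficiently close to $p$ lie in one component $Y_p$ of $Y$. The map $p\mapsto Y_p$ is locally constant, so it is constant on the connected set $\ov U\cap\ov{U'}$.

Let $g\in A(U)\cap A(U')$. Two of the three sets $g\ov W_j$ lie in $U$ and two lie in $U'$, so one lies in both. By \eqref{E:ray} the corresponding path $g\rho_j$ stays in $Y$ and converges to a point $p\in U\cap U'$. Hence $g\in Y_p$.
\end{proof}

\section{The half-spaces accumulate}\label{S:limit}

We say that a cut point $c$ {\em crosses} an edge if the edge belongs to $E(A(U))$ for some side $U$ at $c$.

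\begin{Lem}\label{L:many}
Some edge is crossed by infinitely many cut points.
\end{Lem}
\begin{proof}
Suppose not, and fix a side $U$ at $c$. Call two elements of $G$ equivalent if no half-space $A(V)$, with $V$ a side at $c$, contains just one of them. The stabilizer of $c$ permutes the equivalence classes. Take a side $W$ with $\ov W\subset U$. Being connected, $\ov W$ lies in $V$ or in $V^*$ for each side $V$ at $c$. So $A(W)$ lies in one class $B\subset A(U)$, which is therefore infinite. Likewise there is an infinite class $B'\subset A(U^*)$.

Since $\G$ has one end, $E(B)$ is infinite. So there are an edge $\{x,y\}$ and infinitely many $g$ with $gx\in B$ and $gy\notin B$. For such $g$ the point $g^{-1}c$ crosses $\{x,y\}$, so infinitely many of them have the same value of $g^{-1}c$. If $g,h$ are two of the latter, then $gh^{-1}$ fixes $c$ and sends $hx\in B$ to $gx\in B$, so it preserves $B$. Hence there is a finitely generated infinite group $K$ that fixes $c$ and preserves $B$. In the same way we find $K'$ for $B'$. By Lemma \ref{L:par} these groups have limit points $p,p'\ne c$.

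As $K$ preserves $B$, the point $p$ is also a limit point of $B$. By Lemma \ref{L:half}(1),
\begin{equation}\label{E:class}
B=\bigcap\{A(V):\ V\text{ is a side at $c$ containing }p\},
\end{equation}
and similarly for $B'$ and $p'$. In particular $p\in U$ and $p'\in U^*$. As $K$ and $K'$ fix $c$, Lemma \ref{L:dyn}(2) shows that any side containing $p$ or $p'$ has $c$ in its closure.

Let $C$ be the centralizer of $\langle K,K'\rangle$, which is infinite by Lemma \ref{L:par}. Each $z\in C$ fixes $p$ and $p'$, so $p\in zU$ and $p'\in zU^*$. Hence $c\in z\ov U\cap z\ov{U^*}=\{zc\}$. Thus $C$ fixes $c$, and by \eqref{E:class} it preserves $B$ and $B'$. So its limit points lie in $\ov U\cap\ov{U^*}=\{c\}$. This contradicts Lemma \ref{L:par}.
\end{proof}

We give the set of subsets of $G$ the product topology, which is compact and metrizable. Two subsets are close if they agree on a large finite set.

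\begin{Def}
Let $\cH$ be the set of all $H\subset G$, other than $\emptyset$ and $G$, such that for each finite $S\subset G$ infinitely many cut points have a side $U$ with $A(U)\cap S=H\cap S$.
\end{Def}

By Lemma \ref{L:many} and compactness, $\cH$ is nonempty. It is invariant under $G$ and under taking complements, and it is closed in the space of nonempty proper subsets of $G$.

\begin{Lem}\label{L:limit}
Let $H\in\cH$.
\begin{enumerate}
\item Let $H'$ be a member of $\cH$ or a half-space. If $H\cap H'\ne\emptyset$ and $H\cup H'\ne G$, then $H\subset H'$ or $H'\subset H$.
\item Each $g\in H$ is the start of a path to infinity in $H$, and $E(H)$ is infinite.
\item If $H_1\subsetneq H\subsetneq H_2$ with $H_1,H_2\in\cH$, then there are sides $U,V$ with $\ov U\subset V$ and $H_1\subset A(U)\subset A(V)\subset H_2$. In particular $E(H_1,H_2)$ is finite.
\end{enumerate}
\end{Lem}
\begin{proof}
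A failure of (1) is witnessed by four elements of $G$. There are half-spaces at distinct cut points that agree with $H$ and $H'$ on these elements, contradicting Lemma \ref{L:half}(3).

If each path $g\rho_j$ had a vertex outside $H$, a half-space agreeing with $H$ on $g$ and these three vertices would contradict \eqref{E:ray}. This proves the first part of (2). So $H$ and $G-H$ are both infinite, and $E(H)$ is infinite because $\G$ has one end.

For (3), choose a point in each of $H_1$, $H-H_1$, $H_2-H$ and $G-H_2$. Take sides $U,V$ at distinct cut points whose half-spaces agree with $H$ on these four points. By (1) both half-spaces lie between $H_1$ and $H_2$. Now apply Lemma \ref{L:half}(3) and (2).
\end{proof}

We call $H\in\cH$ an {\em inner limit} if it is a limit of members of $\cH$ properly contained in $H$.

\begin{Lem}\label{L:inner}
If $H,H'$ are inner limits, possibly equal, then $H\cap H'$ is connected.
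\end{Lem}
\begin{proof}
Let $u,v\in H\cap H'$. Infinitely many members of $\cH$ contain $u,v$ and are properly contained in $H$. By Lemma \ref{L:limit}(1) they are linearly ordered by inclusion. So Lemma \ref{L:limit}(3) gives sides $U,V$ with $\ov U\subset V$, $u,v\in A(U)$ and $A(V)\subset H$. Do the same for $H'$ and apply Lemma \ref{L:conn}.
\end{proof}

\begin{Lem}\label{L:stab}
The stabilizer of each $H\in\cH$ is finite.
\end{Lem}
\begin{proof}
Write $H=\lim A(U_n)$, where the $U_n$ are sides at distinct points $c_n$. Fix an edge $\{a,b\}$ with $a\in H$ and $b\notin H$. We may assume that each $A(U_n)$ contains $a$ but not $b$. By Lemma \ref{L:limit}(1), passing to a subsequence and if necessary to complements, we may also assume that $A(U_n)\subset H$ for all $n$.

We claim that if $gH=H$, then $gc_n=c_n$ for all large $n$. For large $n$, the half-space $A(gU_n)$ contains $a$ but not $b$. If $gc_n\ne c_n$, then by Lemma \ref{L:half}(3) we have $g\ov U_n\subset U_n$, after replacing $g$ by $g^{-1}$ if necessary. So $g$ has infinite order. For all $k\ge1$ we have $g^ka\in A(gU_n)$ and $g^kb\notin H\supset A(U_n)$. Thus $E(A(gU_n),A(U_n))$ is infinite, contrary to Lemma \ref{L:half}(2). This proves the claim.

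If the stabilizer of $H$ is infinite, it contains a finitely generated infinite group $K$, and $K$ fixes four of the $c_n$. By Lemma \ref{L:half}(3) we may number them so that $\ov U_i\subset U_{i+1}$ for $i=1,2,3$. A limit point of $K$ lies in $U_3$ or in $U_2^*$. By Lemma \ref{L:dyn}(2), either $c_4\in\ov U_3$ or $c_1\in\ov{U_2^*}$. Both are false.
\end{proof}

\begin{Lem}\label{L:perfect}
There is a nonempty closed $G$-invariant subset $\cM\subset\cH$ with no isolated points.
\end{Lem}
\begin{proof}
Let $\cK$ be the set of members of $\cH$ that contain $1$ but omit some neighbour of $1$. It is compact and meets every orbit in $\cH$. So by Zorn's lemma there is a minimal nonempty closed invariant set $\cM\subset\cH$. Let $H\in\cM$. As $E(H)$ is infinite, $g^{-1}H\in\cK$ for infinitely many $g$. By Lemma \ref{L:stab} the compact set $\cM\cap\cK$ is infinite, so $\cM$ has a non-isolated point. The non-isolated points form a closed invariant set, which by minimality is all of $\cM$.
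\end{proof}

\section{There are no cut points}\label{S:end}

Fix $\cM$ as in Lemma \ref{L:perfect}. We use Lemma \ref{L:limit}(1) without comment in this section. It says that the members of $\cM$ containing one given point and omitting another are linearly ordered by inclusion.

\begin{Def}
A {\em gap} is a pair $(L,L')$ of members of $\cM$ with $L\subsetneq L'$ and no member of $\cM$ strictly between them. For $H\subset H'\subset G$, let $T(H,H')$ be the set of ordered triangles $(x,y,z)$ with $x\in H$, $y\in H'-H$ and $z\notin H'$.
\end{Def}

A triangle has an odd number of edges in $E(H,H')$ if and only if one of its orderings, necessarily unique, belongs to $T(H,H')$.

\begin{Lem}\label{L:gap}
\begin{enumerate}
\item If $(L,L')$ is a gap, then all members of $\cM$ near $L$ are contained in $L$, and all members near $L'$ contain $L'$. Hence $L$ and $G-L'$ are inner limits, and there is no gap of the form $(L',L'')$.
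\item If $H\subset H'$ are in $\cM$ and $(x,y,z)\in T(H,H')$, then $(x,y,z)\in T(L,L')$ for exactly one gap $(L,L')$, and $H\subset L\subset L'\subset H'$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $x\in L$, $y\in L'-L$ and $z\notin L'$. A member of $\cM$ near $L$ contains $x$ but not $y,z$. It is then a proper subset of $L'$ comparable with $L$, so it lies in $L$. The argument for $L'$ is symmetric. The rest of (1) follows because $\cM$ has no isolated points.

For (2), consider the members of $\cM$ that contain $x$ but not $z$. They form a compact linearly ordered set. So there is a largest one $L$ omitting $y$, and a smallest one $L'$ containing $y$. This is the only gap with the required property.
\end{proof}

The next lemma is the main step.

\begin{Lem}\label{L:key}
There are $H,H'\in\cM$, an integer $N\ge0$ and gaps $(L_i,L_i')$, $1\le i\le N$, with
\[H\subset L_1\subsetneq L_1'\subsetneq L_2\subsetneq\dots\subsetneq L_N\subsetneq L_N'\subset H',\]
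such that:
\begin{enumerate}
\item $E(H,H')$ is finite and nonempty;
\item each $E(L_i,L_i')$ is infinite;
\item $T(H,H')$ is the disjoint union of the sets $T(L_i,L_i')$.
\end{enumerate}
\end{Lem}
\begin{proof}
Call a gap $(L,L')$ {\em singular} if $T(L,L')\ne\emptyset$. There are finitely many orbits of ordered triangles, and by Lemma \ref{L:gap}(2) a triangle determines its gap. So there are finitely many orbits of singular gaps. For the same reason, an element of $G$ that sends one triangle of $T(L,L')$ to another stabilizes $L$. By Lemma \ref{L:stab}, $T(L,L')$ is finite.

By Lemma \ref{L:gap}(1) we can therefore choose, for each singular gap, $L^-\subset L$ and $L^+\supset L'$ in $\cM$ such that
\begin{equation}\label{E:pm}
x\in L^-\ \text{ and }\ z\notin L^+\quad\text{for all }(x,y,z)\in T(L,L'),
\end{equation}
and such that some member of $\cM$ lies strictly between $L^-$ and $L$, and some member lies strictly between $L'$ and $L^+$. Then $E(L^-,L)$ and $E(L',L^+)$ are finite by Lemma \ref{L:limit}(3). We make these choices for one gap in each orbit and take translates for the others. So there is an integer $\beta$ which, for all singular gaps, bounds $|E(L^-,L)|$ and $|E(L',L^+)|$, and also bounds $|E(L,L')|$ whenever this is finite.

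Take any $M\in\cM$ and $\beta+1$ edges of $E(M)$. As $M$ is not isolated, infinitely many members of $\cM$ agree with $M$ on the ends of these edges. Choose three of them, and let $H$ be the smallest and $H'$ the largest. By Lemma \ref{L:limit}(3),
\[\beta<|E(H,H')|<\infty .\]
This gives (1), and shows that $T(H,H')$ is finite.

Let $(x,y,z)\in T(H,H')$ and let $(L,L')$ be its gap. Since $E(H,H')\subset E(L,L')$, the choice of $\beta$ forces $E(L,L')$ to be infinite. Both $H$ and $L^-$ contain $x$ and omit $z$, so they are comparable. If $H\subset L^-$ then $E(H,H')\subset E(L^-,L)$, contrary to the choice of $\beta$. Hence $L^-\subset H$, and similarly $H'\subset L^+$. By \eqref{E:pm} it follows that $T(L,L')\subset T(H,H')$.

So the gaps of the triangles in $T(H,H')$ satisfy (2) and (3). They all lie between $H$ and $H'$, so they are linearly ordered, and consecutive ones have no member in common by Lemma \ref{L:gap}(1).
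\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $H,H'$ and the gaps $(L_i,L_i')$ from Lemma \ref{L:key}. Define the {\em weight} of an edge to be the number of the $N+1$ sets
\[E(H,H'),\ E(L_1,L_1'),\ \dots,\ E(L_N,L_N')\]
that contain it. The weight of a path is the sum of the weights of its edges. By Lemma \ref{L:key}(3) every triangle has even weight, so every closed path has even weight. We construct a closed path of weight $2N+1$.

Let $e=\{a,b\}$ be an edge with $a\in H$ and $b\notin H'$. It has weight $N+1$.

Suppose first that $N=0$. By Lemma \ref{L:limit}(2), there are paths to infinity from $a$ in $H$ and from $b$ in $G-H'$. Since $\G$ has one end and $E(H,H')$ is finite, $a$ and $b$ are joined by a path of weight $0$. Together with $e$ it forms a closed path of weight $1$.

Now let $N\ge1$, and put
\[Y_0=L_1,\qquad Y_i=L_{i+1}-L_i'\quad(0<i<N),\qquad Y_N=G-L_N'.\]
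These sets are connected by Lemmas \ref{L:gap}(1) and \ref{L:inner}. We have $a\in Y_0$ and $b\in Y_N$, and an edge with both ends in the same $Y_i$ has weight $0$.

The set $E(L_i,L_i')$ is infinite. On the other hand $E(H,H')$ is finite, and by Lemma \ref{L:limit}(3) so are $E(L_{i-1}',L_i')$ (for $i>1$) and $E(L_i,L_{i+1})$ (for $i<N$). Choose $e_i\in E(L_i,L_i')$ outside these finite sets. Then $e_i$ joins $Y_{i-1}$ to $Y_i$ and has weight $1$.

Start at $a$, travel in $Y_0$ to $e_1$, cross $e_1$, travel in $Y_1$ to $e_2$, and so on. After crossing $e_N$, travel in $Y_N$ to $b$ and return to $a$ along $e$. This closed path has weight $N+(N+1)=2N+1$, a contradiction. So $\bd X$ has no cut point.
\end{proof}

\begin{Rem}
After section \ref{S:geom}, the CAT(0) geometry enters only through Lemmas \ref{L:local}, \ref{L:par} and \ref{L:dyn}(1) and the general facts recorded before Lemma \ref{L:local}. These all hold for a one-ended hyperbolic group, with $Z$ its Gromov boundary and $\G$ the $1$-skeleton of a Rips complex. In Lemma \ref{L:local} one takes geodesics. Lemma \ref{L:par} holds because an infinite subgroup fixing a boundary point is finite-by-cyclic, and so has two limit points and infinite centre. Lemma \ref{L:dyn}(1) follows from the convergence property, since a closed side has more than one point. Sections \ref{S:half}--\ref{S:end} therefore prove the theorem of Bowditch and Swarup as well.
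\end{Rem}

\begin{thebibliography}{99}

\bibitem{BB} W. Ballmann, S. Buyalo, {\em Periodic rank one geodesics in Hadamard spaces}, Contemp. Math. 469 (2008), 19--27.

\bibitem{BL} A. Balser, A. Lytchak, {\em Centers of convex subsets of buildings}, Ann. Global Anal. Geom. 28 (2005), 201--209.

\bibitem{BF} M. Bestvina, M. Feighn, {\em Stable actions of groups on real trees}, Invent. Math. 121 (1995), 287--321.

\bibitem{BM} M. Bestvina, G. Mess, {\em The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem{Bo} B. H. Bowditch, {\em Treelike structures arising from continua and convergence groups}, Mem. Amer. Math. Soc. 139 (1999).

\bibitem{BH} M. R. Bridson, A. Haefliger, {\em Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Du} M. J. Dunwoody, {\em The accessibility of finitely presented groups}, Invent. Math. 81 (1985), 449--457.

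\bibitem{GL} D. Gaboriau, G. Levitt, {\em The rank of actions on $\R$-trees}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 549--570.

\bibitem{GS} D. P. Guralnik, E. L. Swenson, {\em A `transversal' for minimal invariant sets in the boundary of a CAT(0) group}, Trans. Amer. Math. Soc. 365 (2013), 3069--3095.

\bibitem{HIJKW} J. Hou, H. Izeki, R. Ji, A. Karlsson, Y. Wu, {\em Torsion subgroups and fixed-point rigidity in CAT(0) geometry}, arXiv:2603.26158.

\bibitem{Kl} B. Kleiner, {\em The local structure of length spaces with curvature bounded above}, Math. Z. 231 (1999), 409--456.

\bibitem{Le} G. Levitt, {\em Non-nesting actions on real trees}, Bull. London Math. Soc. 30 (1998), 46--54.

\bibitem{PS} P. Papasoglu, E. Swenson, {\em Boundaries and JSJ decompositions of CAT(0)-groups}, Geom. Funct. Anal. 19 (2009), 558--590; arXiv:math/0701618.

\bibitem{PS2} P. Papasoglu, E. Swenson, {\em Finite cuts and CAT(0) boundaries}, arXiv:1807.04086.

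\bibitem{Ru} K. Ruane, {\em Dynamics of the action of a CAT(0) group on the boundary}, Geom. Dedicata 84 (2001), 81--99.

\bibitem{Swa} G. A. Swarup, {\em On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. 2 (1996), 98--100.

\bibitem{Swe} E. L. Swenson, {\em A cut point theorem for CAT(0) groups}, J. Differential Geom. 53 (1999), 327--358.

\end{thebibliography}

\end{document}
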